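\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\conv}{conv}
\setlist[enumerate]{label=(\roman*)}

\title{Local limits and patterns in uniformly random lattice triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a uniformly random unimodular triangulation of a large convex lattice polygon. This is the critical case of the model of Caputo, Martinelli, Sinclair and Stauffer. We prove that the neighbourhood of a random triangle is tight up to unimodular maps, so that infinite-volume limits exist along subsequences. We also show that every finite pattern occurs with positive density, except with probability exponentially small in the area. Both results rest on a deterministic theorem: in any triangulation of a large polygon, almost all triangles lie in non-overlapping large convex lattice polygons of bounded area.
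\end{abstract}

\section{Introduction}

This paper concerns the local structure of a uniformly random triangulation of a large lattice polygon. We ask whether it has an infinite-volume limit, and which finite configurations occur in it.

A \emph{lattice polygon} $P$ is the convex hull of a finite non-collinear subset of $\Z^2$. We write $|P|$ for its area. A \emph{triangulation} of $P$ is an edge-to-edge tiling by lattice triangles of area $1/2$, which we regard as a set of $2|P|$ triangles. Distance and connectedness for triangles refer to the dual graph. A \emph{copy} of a figure is its image under a \emph{unimodular map}, that is, an affine bijection of $\Z^2$. We call $P$ \emph{$w$-wide} if it contains a copy of
\[
\Delta_w:=\conv\{(0,0),(w,0),(0,w)\}.
\]
Examples are rectangles with both sides at least $w$, and the $w$-th dilate of any lattice polygon. A \emph{trapezoid of height $j$} is a copy of a lattice polygon whose corners lie on the lines $y=0$ and $y=j$. It may be a triangle.

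If an interior edge $e=ab$ lies in the triangles $abc$ and $abd$, then
\[
c+d-a-b=s\,(b-a)
\]
for an integer $s$. Name the endpoints so that $s\ge0$. We call $s(e):=s$ the \emph{shear} of $e$, and if $s>0$ we say that $e$ \emph{points to} $b$. The shear and its direction determine each of the two triangles from the other.

The following notation is used throughout, and logarithms are to base $2$.
\begin{itemize}[label=$\cdot$,leftmargin=*]
\item $f(P)$: the number of triangulations of $P$
\item $T_P$: a uniformly random triangulation of $P$
\item $c_j:=\sup_n\,(jn)^{-1}\log f([0,n]\times[0,j])$: the capacity of the strip of height $j$
\item $c:=\sup_j c_j$: the capacity of the plane
\item $\gamma_w:=\max_{j<w}c_j$, with $\gamma_1:=0$
\end{itemize}

Kaibel and Ziegler \cite{KZ} showed that these suprema are limits. Anclin \cite{An} proved $c\le3$, and Orevkov \cite{O1,O2} computed $c_2,\dots,c_5$, which gives $c>2.118$. Kaibel and Ziegler also asked what a typical triangulation looks like, and examined this by simulation. Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS} weighted each triangulation by $\lambda$ to the power of its total edge length. They proved decay of correlations for small $\lambda$ and slow mixing for $\lambda>1$. Stauffer \cite{St} then showed that local configurations are tight for every $\lambda<1$. These results leave open the uniform case $\lambda=1$.

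At $\lambda=1$ nothing penalizes long edges. Already in $[0,n]\times[0,1]$ a typical non-horizontal edge has length of order $\sqrt n$. We therefore view a triangulation \emph{from a triangle} $t$: we order the corners of $t$ at random and apply the unimodular map that sends $t$ to $\Delta_1$. Tightness is still not automatic. If the $n$ rows of $[0,n]^2$ are triangulated independently, there are $2^{(2-o(1))n^2}$ outcomes, and horizontal edges typically have shear of order $\sqrt n$. Our main result is that the uniform measure does not degenerate in this way.

\begin{theorem}\label{thm:tight}
For every $\varepsilon>0$ there are $w,K$ and $\delta>0$ such that every $w$-wide $P$ satisfies
\begin{equation}\label{eq:tight}
\Prob\{T_P\text{ has more than $\varepsilon|P|$ edges of shear greater than }K\}\le2^{-\delta|P|}.
\end{equation}
Hence, if $P_n$ is $w_n$-wide with $w_n\to\infty$, and $T_{P_n}$ is viewed from a uniformly random triangle, then:
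\begin{enumerate}
\item For every $r$, the configuration of triangles within distance $r$ is tight.
\item Every subsequence has a further subsequence that converges locally in distribution to a random infinite triangulation.
\item In every such limit, the interior of the union of the triangles is almost surely the plane or a strip of irrational slope.
\end{enumerate}
\end{theorem}

A \emph{pattern} is a triangulation of a lattice polygon. The next theorem says that all patterns occur.

\begin{theorem}\label{thm:pattern}
For every pattern $\pi$ there are $w$ and $\delta>0$ such that every $w$-wide $P$ satisfies
\[
\Prob\{T_P\text{ contains fewer than $\delta|P|$ copies of }\pi\}\le2^{-\delta|P|}.
\]
\end{theorem}

Results of this kind go back to Kesten \cite{Ke}; see also Madras \cite{Ma}. We use their switching argument, which needs many places where the pattern can be inserted at bounded cost. The difficulty is that a triangulation may have no such place, since every large triangle inside it may be crossed by a huge number of edges. The following two theorems show that this is rare.

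\begin{theorem}\label{thm:convex}
For all $\varepsilon>0$ and $w$ there is $K$ with the following property. If $T$ triangulates a lattice polygon $P$ with $|P|\ge K$, then there is a family $\cQ$ of lattice polygons in $P$, with disjoint interiors, such that:
\begin{enumerate}
\item All but at most $\varepsilon|P|$ triangles of $T$ are contained in members of $\cQ$.
\item Each member has area at least $1/\varepsilon$, and its interior meets at most $K$ triangles of $T$.
\item Each member is $w$-wide or is a trapezoid of height less than $w$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strip}
We have $c_j<c$ for every $j$.
\end{theorem}

Planar separators \cite{LT} also divide $T$ into bounded pieces, but give no control over their shapes. Convexity is what lets us count the triangulations of each piece in terms of $c$ and $c_j$. We prove Theorem \ref{thm:convex} in Section \ref{sec:convex}, using local weak limits \cite{BS,AL}. The proof of Theorem \ref{thm:strip} splits a strip at edges that join its two sides, as Orevkov does \cite{O1,O2}. It then uses the principle that a recurrent walk is pinned by any positive reward; see \cite{Gi}.

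\begin{remark}
Our constants come from a compactness argument and are not explicit. We do not prove that the limit in Theorem \ref{thm:tight} is unique, and we do not exclude the irrational strips in (iii).
\end{remark}

Section \ref{sec:pattern} contains the proofs of Theorems \ref{thm:strip} and \ref{thm:pattern}, and Section \ref{sec:tight} that of Theorem \ref{thm:tight}. Some questions are collected in Section \ref{sec:open}.

\section{Notation and preliminaries}

This section gathers counting estimates, a fact about shears, and the language of local limits.

\subsection{Counting triangulations}

Any non-crossing set of primitive lattice segments in $P$ extends to a triangulation of $P$. By Pick's formula, $P$ contains at most $2|P|+2\le6|P|$ lattice points. We also use two known bounds, in which $C$ is an absolute constant. A lattice polygon $P$ has at most $C|P|^{1/3}$ corners \cite{And}. A set of $u$ points in the plane carries at most $C^u$ crossing-free straight-line graphs \cite{ACNS}. The second bound allows collinear points, by a small perturbation, provided that no edge passes through a third point. In particular,
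\begin{equation}\label{eq:crude}
f(P)\le2^{C_0|P|}
\end{equation}
for an absolute constant $C_0$.

\begin{lemma}\label{lem:families}
For $0<\alpha<1$, there are at most $2^{O(\alpha\log(2/\alpha))|P|}$ families of lattice polygons in $P$ with disjoint interiors and at most $\alpha|P|$ corners in total.
\end{lemma}

\begin{proof}
The set $S$ of corners can be chosen in at most $(6e/\alpha)^{\alpha|P|}$ ways. The sides, subdivided at the points of $S$, form a crossing-free graph on $S$. The family is a subset of its at most $2|S|$ faces.
\end{proof}

\begin{lemma}\label{lem:trap}
A trapezoid $Z$ of height $j$ satisfies $f(Z)\le2^{c_j|Z|}$. If $|Z|\ge2j^2$, then $Z$ is $j$-wide.
\end{lemma}

\begin{proof}
Place $k$ translates of $Z$ and $k$ translates of $-Z$ alternately. They form a parallelogram inside a rectangle of height $j$ and area $2k|Z|+O_Z(1)$. Thus $f(Z)^{2k}\le2^{c_j(2k|Z|+O_Z(1))}$, and we let $k\to\infty$.

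If $|Z|\ge2j^2$, then one base, say on $y=0$, has length at least $2j$. Take a corner $(x,j)$ and an interval $[x',x'+j]$ of this base with $x'\equiv x\pmod j$. They span a copy of $\Delta_j$.
\end{proof}

\begin{lemma}\label{lem:wide}
A $w$-wide polygon $Q$ has at most $8|Q|/w$ lattice points on its boundary. For every $\eta>0$ there is $w$ such that all $w$-wide $Q$ satisfy
\[
2^{(c-\eta)|Q|}\le f(Q)\le2^{(c+\eta)|Q|}.
\]
\end{lemma}

\begin{proof}
We may assume $\Delta_w\subseteq Q$. Then $Q$ contains a disc of radius $w/4$, so its perimeter is at most $8|Q|/w$. This gives the first claim.

Fix a lattice rectangle $\Pi$ with $\log f(\Pi)\ge(c-\eta')|\Pi|$, and tile the plane by its translates. The tiles meeting $\partial Q$ have total area $O_\Pi(|Q|/w)$. Triangulating the tiles inside $Q$ independently gives the lower bound.

For the upper bound, take a maximal family of disjoint integer translates of $Q$ in a very large square. Since $|Q-Q|\le6|Q|$, each translate excludes at most $13|Q|$ positions when $w\ge2$. So the family covers a fraction $\rho\ge1/14$ of the square. Triangulate independently these translates and the tiles that avoid them. This gives
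\[
c\ge\rho\,\frac{\log f(Q)}{|Q|}+\bigl(1-\rho-O_\Pi(1/w)\bigr)(c-\eta').
\]
Hence $\log f(Q)/|Q|\le c+14\eta'+O_\Pi(1/w)$.
\end{proof}

\subsection{Shears}

A large shear forces a long straight path of edges.

\begin{lemma}\label{lem:shear}
Suppose that $ab$ points to $b$ and has shear $s\ge3$. Let $b':=2b-a$.
\begin{enumerate}
\item The segment $bb'$ is an interior edge that points to $b'$ and has shear at least $s-2$.
\item The edges $ba$ and $bb'$ are the only pair of opposite edges at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates in which $b=(0,0)$, $a=(-1,0)$, and the triangles on $ab$ have third corners $(1,1)$ and $(s-2,-1)$. All edges at $b$ other than $ba$ lie in the cone spanned by these two points. They therefore have positive first coordinate, so no two of them are opposite.

By convexity $b$ is an interior point of the polygon. If $bb'$ were not an edge, then $(1,0)$ would lie strictly between the sides $p,q$ of a triangle at $b$. As $p,q$ form a basis of $\Z^2$, we would get $(1,0)=\alpha p+\beta q$ with integers $\alpha,\beta\ge1$. The first coordinates show that this is impossible.

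The triangles on $bb'$ have third corners $(x,1)$ and $(x',-1)$ in the same cone. Thus $x\ge1$ and $x'\ge s-2$, and the shear towards $b'$ is $x+x'-1\ge s-2$.
\end{proof}

If $e$ has positive shear, let $s^-(e)$ be the shear of the collinear edge preceding $e$, provided that this is an interior edge pointing the same way. Otherwise put $s^-(e):=0$. Let $S>S_0\ge3$. By Lemma \ref{lem:shear}, an edge with $s(e)\ge S$ and $s^-(e)<S_0$ starts a straight path of at least $(S-S_0)/2$ forward-pointing edges of shear at least $S_0$. No later edge of this path is such a start, so the paths are edge-disjoint. There are at most $6|P|$ edges, and therefore
\begin{equation}\label{eq:starts}
\#\{e:s(e)\ge S,\ s^-(e)<S_0\}\le\frac{12|P|}{S-S_0}.
\end{equation}

\subsection{Local limits}\label{sec:limits}

Let $T_n$ be triangulations, possibly random, of polygons $P_n$ with $|P_n|\to\infty$. Root $T_n$ at a uniform triangle. We encode $T_n$ by its dual graph, together with the identifications of corners of adjacent triangles. An interior edge is marked by its direction, $s(e)$ and $s^-(e)$, with values in the compact space $\{0,1,\dots,\infty\}$. A boundary edge is marked as such, is given shear $\infty$, and records whether it contains a corner of $P_n$. Further marks from compact spaces may be added.

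The degrees are at most $3$, so a subsequence converges locally in distribution \cite{BS}. By Skorokhod's theorem we may assume almost sure convergence. The limit satisfies the \emph{mass transport principle} \cite{AL}: if triangles send non-negative mass to each other by a rule that ignores the root, then the root sends and receives the same expected mass. In particular, what holds almost surely at the root holds almost surely at every triangle.

Call an edge of the limit \emph{finite} or \emph{infinite} according to its shear. A \emph{cluster} is a component of the graph of triangles joined across finite edges. The shears determine a layout of a cluster $C$ in the plane, up to a unimodular map. Each finite connected part of this layout is, for large $n$, a copy of the corresponding part of $T_n$. Hence the triangles of $C$ meet edge to edge. We write $\Omega$ for their union.

A rule is \emph{invariant} if it depends neither on the root nor on the choice of layouts. It may use independent randomness.

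\begin{lemma}\label{lem:mtp}
Suppose that an invariant rule selects regions of infinite area in the clusters, with almost every point in at most three regions. Suppose that it also attaches a finite non-empty set of triangles to each selected region. Then almost surely no region is selected.
\end{lemma}

\begin{proof}
For each region, let every triangle send the area of its intersection with the region, in equal shares, to the attached triangles. A triangle sends at most $3/2$, while an attached triangle receives infinite mass.
\end{proof}

\section{Convex decompositions}\label{sec:convex}

Here we prove Theorem \ref{thm:convex}. We first show that, in any limit as in Section \ref{sec:limits}, every cluster fills the plane or a strip. We then cut both kinds of cluster into convex pieces. All statements about the limit hold almost surely.

\subsection{Fans and walls}

A \emph{fan} at a vertex $x$ of $C$ is a maximal sequence of triangles around $x$ in which consecutive triangles share a finite edge. It is \emph{closed} if it goes all the way round. A \emph{wall} is a full straight line made of infinite edges of $C$.

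\begin{lemma}\label{lem:fans}
Every fan is closed, or finite with angle $\pi$, or infinite in both directions with angle at most $\pi$. Every infinite edge of $C$ lies on a wall.
\end{lemma}

\begin{proof}
Lemma \ref{lem:mtp} excludes an infinite fan with a first triangle. Suppose that an infinite fan has angle greater than $\pi$, and consider its finite runs of angle greater than $\pi$. Any two of them share a triangle, because the total angle is at most $2\pi$. So the union of the shortest such runs is finite, and Lemma \ref{lem:mtp} applies again.

Now let $e$ be an infinite edge with endpoint $x$. We claim that in $T_n$, for large $n$, an edge $e'$ continues $e$ straight through $x$. For a boundary edge this holds because only $o(|P_n|)$ boundary edges contain a corner of $P_n$. For an interior edge it follows from Lemma \ref{lem:shear} at the front end. At the back end it follows from \eqref{eq:starts}, which shows that $s^-(e)=\infty$ in the limit. In the interior case, moreover, one of $e,e'$ points to $x$ with shear at least $3$.

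A finite fan at $x$ that is not closed ends in two distinct infinite edges $e$ and $g$. Both continue straight through $x$ in $T_n$. If one of them is interior, they are opposite by Lemma \ref{lem:shear}(ii). If both are boundary edges, they are opposite because $x$ is not a corner. So the fan has angle $\pi$. Starting from any infinite edge and applying this repeatedly at both ends, we obtain a wall.
\end{proof}

For a finite set $F\subseteq C$, write $\conv F$ for the convex hull of its triangles.

\begin{lemma}\label{lem:hull}
For finite $F\subseteq C$, only finitely many triangles of $C$ meet the interior of $\conv F$, and they cover $\conv F$. In particular, $\Omega$ is convex.
\end{lemma}

\begin{proof}
Let $O$ be the union of the open triangles and open finite edges of $C$. It is connected and avoids every wall. So $C$ lies on one side of each wall.

Consider an infinite fan at $x$. It sweeps out an open cone $\Gamma$. Its edges tend to the two boundary rays of $\Gamma$, and their lengths tend to infinity because they are distinct lattice vectors. Every neighbourhood of a point on these rays meets infinitely many edges. Hence $O$ avoids the rays, and $O\subseteq\Gamma$. A triangle of $C$ cannot contain a point $z\ne x$ of a ray, since edges of the fan would then cross the segment from $z$ to an interior point of the triangle. Thus
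\begin{equation}\label{eq:cone}
\Omega\subseteq\Gamma\cup\{x\}.
\end{equation}

We may enlarge $F$ so that it is connected. Put $H:=\conv F$. An edge of $C$ that meets the interior of $H$ has an endpoint in $H$. Otherwise it would contain a chord of $H$ with vertices of $F$ on both sides, and would cut through the connected set $F$.

Each lattice point $x\in H$ is an endpoint of only finitely many such edges. This is clear if $x$ has a closed fan or lies on a wall. If $x$ has an infinite fan, then by \eqref{eq:cone} the directions from $x$ to $H$ form a closed arc strictly inside $\Gamma$, and this arc contains finitely many edges. So finitely many triangles meet the interior of $H$.

If these triangles did not cover $H$, an infinite edge would meet the interior of $H$. This is impossible, as $H$ lies on one side of its wall.
\end{proof}

\subsection{The shape of a cluster}

Suppose that $\overline\Omega$ contains a line, and let $h$ be a non-constant affine function that is constant on this line. A \emph{slab} is a set $S=\{\alpha\le h\le\beta\}$, with $\alpha<\beta$, such that $C$ has a vertex with $h\le\alpha$ and a vertex with $h\ge\beta$. A segment joining two such vertices is a \emph{crosscut} of $S$.

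\begin{lemma}\label{lem:crosscuts}
Suppose that slabs with disjoint interiors are chosen invariantly. For each $p\in(0,1)$, independent labels on the triangles can be used to select, invariantly, crosscuts that divide each slab $S$ into bounded trapezoidal cells of full height. For finite $F\subseteq C$, the probability that a selected crosscut of $S$ meets the interior of $\conv F$ tends to $0$ as $p\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hull}, every crosscut is covered by a finite connected set of triangles. Call a crosscut of $S$ a \emph{candidate} if it has such a cover of the least size possible for $S$. A triangle lies in finitely many connected sets of a given size. Lemma \ref{lem:hull} therefore shows that only finitely many candidates meet the interior of any $\conv F$.

The part of a candidate in the interior of $S$ lies in the interior of some $\conv F$. So each candidate meets finitely many others in the interior of $S$. Retain only the candidates for which this number is least. They cross the middle line of $S$ in a locally finite set. By Lemma \ref{lem:mtp} this set has no extreme point, so it is unbounded in both directions.

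Derive independent uniform labels in $[0,1]$ for the retained candidates from the labels of their triangles. Select a candidate if its label is at most $p$ and is smaller than the labels of the retained candidates that it meets in the interior of $S$. The selected crosscuts do not cross inside $S$. Each choice depends on boundedly many labels, so infinitely many are selected in both directions. The last claim holds because each candidate is selected with probability at most $p$.
\end{proof}

\begin{lemma}\label{lem:shape}
The set $\overline\Omega$ is the plane or a strip. If it is a strip of rational slope, then both boundary lines contain vertices of $C$, and at least one is a wall.
\end{lemma}

\begin{proof}
Suppose first that $\overline\Omega$ contains no line. Then it has an extreme point $z$, and there are no walls. If some neighbourhood of $z$ met only finitely many triangles, then $z$ would be a vertex with a finite fan that is not closed, and so would lie on a wall. Thus there are distinct edges whose distance from $z$ tends to $0$. All but finitely many have $z$ as an endpoint. Otherwise, since lattice points are isolated, a limit of these edges would contain a segment of $\overline\Omega$ with $z$ in its relative interior.

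So $z$ has an infinite fan, and by \eqref{eq:cone} and convexity $\overline\Omega$ is the closed cone of this fan. Each triangle of the fan spans a sector of infinite area. Attaching the triangle to its sector contradicts Lemma \ref{lem:mtp}.

Suppose next that $\overline\Omega$ is a half-plane $\{h\ge0\}$. Take $U$ uniform in $[0,1]$ and cut along the lines $h=16^{k+U}$, $k\in\Z$. The law of this family does not depend on the scaling of $h$. Divide the resulting slabs into cells by Lemma \ref{lem:crosscuts}. For a cell $Z$ in the slab $\{a\le h\le16a\}$, put
\[
Z_1:=Z\cap\{a\le h\le2a\},\qquad Z_2:=Z\cap\{4a\le h\le8a\}.
\]
The width of $Z$ is a non-negative affine function of $h\in[a,16a]$. Its value at $6a$ is thus at least $2/3$ of its value at $3a/2$, and so $|Z_2|>2|Z_1|$.

Condition on the root cluster being a half-plane. Let $\xi$ be a uniform point of the root triangle, and let $Z$ be its cell. Because $U$ is uniform, $\Prob\{\xi\in Z_i\}=1/4$ for $i=1,2$. Now let each triangle $t$ send to $t'$ the mass $\sum_{Y}|t\cap Y|\,|t'\cap Y_i|/|Y|$, summed over cells $Y$. Mass transport gives $\Prob\{\xi\in Z_i\}=\mathbb E\,(|Z_i|/|Z|)$. This contradicts $|Z_2|>2|Z_1|$.

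Hence $\overline\Omega$ is the plane or a strip. If the strip has rational slope, its vertices lie on finitely many parallel lines, so both boundary lines contain vertices. If one of them contains two vertices, then it contains an infinite edge and is a wall. If each contains exactly one, attach to $\Omega$ the finitely many triangles that meet the open segment between these two vertices. This contradicts Lemma \ref{lem:mtp}.
\end{proof}

\subsection{Random cuts}

A cluster that fills the plane need not have preferred coordinates, so we cannot simply cut it into squares. The next lemma adapts the cuts to the triangles at each scale. Let $Rt$ be the dilate of $t$ by the factor $R$ about its centroid. Call $t\in T$ \emph{$(R,M)$-good} if $Rt$ meets at most $M$ triangles of $T$.

\begin{lemma}\label{lem:cuts}
Let $R,M\ge1$ and let $T$ triangulate $P$. Then $P$ can be cut into convex cells of area at most $R^3M$ so that at most $500|P|/R$ of the $(R,M)$-good triangles meet a cut.
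\end{lemma}

\begin{proof}
Put $A:=RM$. Start with $P$, and treat each cell $Q$ of area greater than $R^2A$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If some chord of $Q$ meets at most $M$ triangles and leaves area at least $A$ on each side, cut along it.
\item Otherwise, use John's theorem to choose affine coordinates in which $Q$ lies between concentric discs of radii $1$ and $2$. Cut $Q$ along a uniformly shifted square grid of mesh $1/2$.
\end{enumerate}
By induction, at most $\max(0,|Q|/A-1)$ cuts of type (a) are made inside a cell $Q$. So all cuts of type (a) together meet at most $M|P|/A=|P|/R$ triangles. A cell $Q'$ created in step (b) satisfies
\begin{equation}\label{eq:shrink}
|Q'|\le|Q|/12,\qquad Q'-Q'\subseteq\tfrac12(Q-Q).
\end{equation}

Consider a step (b) and a good triangle $t\subseteq Q$ that has met no earlier cut. Let $\ell$ be the length of its longest side in the coordinates of this step.

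Suppose that $\ell\ge12/R$. The chord through the centroid of $t$ parallel to this side lies in $Rt$, so it meets at most $M$ triangles. Since (a) does not apply, the chord cuts off a cap of area less than $A$. The cap contains at least $4/9$ of $t$. If a point of the cap is at distance $d$ from $\partial Q$, then the cap contains a half-disc of radius $d$. So the cap lies within distance
\[
\kappa_Q:=\sqrt{8A/|Q|}
\]
of $\partial Q$. The points this close to $\partial Q$ make up at most a fraction $4\kappa_Q$ of $Q$. Hence there are at most $18\kappa_Q|Q|$ such triangles, and we count them all as cut. By \eqref{eq:shrink}, the sum of $\kappa_Q$ over the steps (b) whose cell contains a given generic point is at most $4/R$. So these triangles number at most $72|P|/R$ in total.

Suppose instead that $\ell<12/R$. Let $\rho$ be the largest norm of a side of $t$, for the norm with unit ball $Q-Q$. Then $\ell/4\le\rho\le\ell/2<6/R$, and the grid meets $t$ with probability at most $4\ell\le16\rho$. By \eqref{eq:shrink}, $\rho$ at least doubles from one step (b) to the next. The probability that $t$ is ever cut in this way is therefore at most $192/R$.

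The expected total is at most $(1+72+384)|P|/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Suppose that the theorem fails for some $\varepsilon$ and $w$. Let $T_n$ be a counterexample for $K=n$. For all integers $R,M\ge1$, fix cuts of $T_n$ as in Lemma \ref{lem:cuts}. Mark each triangle $t$ with whether it is good and whether it meets a cut. If it meets no cut, also record the convex hull $H_{R,M}(t)$ of the triangles contained in its cell, viewed from $t$. This is a lattice polygon of bounded area containing $\Delta_1$, so it has finitely many possible values. Pass to a limit with these marks.

We first construct, in the limit, invariant families of lattice polygons with disjoint interiors, each polygon lying in a cluster. For any fixed $r$, we arrange that with probability arbitrarily close to $1$ a single polygon contains all triangles within distance $r$ of the root in its cluster.

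In a cluster that fills the plane, use the polygons $H_{R,M}(t)$. By Lemma \ref{lem:hull}, each triangle of such a cluster is $(R,M)$-good for large $M$. Choosing $R$ large and then $M$ large, we make it unlikely that the root lies in such a cluster and meets a cut. By mass transport the same holds for all triangles within distance $r$. If none of these meets a cut, they lie in one cell.

In a strip $\{0\le h\le1\}$, take $\kappa>0$ small. Put $\alpha=0$ if some vertex has $h=0$, and $\alpha=\kappa$ otherwise. Define $\beta\in\{1,1-\kappa\}$ in the same way. Apply Lemma \ref{lem:crosscuts} to the slab $\{\alpha\le h\le\beta\}$, and take the convex hull of the vertices of $C$ in each closed cell, discarding hulls of area zero. Choosing $\kappa$ small and then $p$ small gives the required property.

We next check (iii). In a strip of rational slope and lattice height $j$, the polygons are trapezoids of height $j$ by Lemma \ref{lem:shape}. If $j\ge w$, then $\Omega$ contains a copy of $\Delta_w$, since one boundary line is a wall. If the slope is irrational, the Euclidean algorithm gives a basis of $\Z^2$ along which $h$ changes arbitrarily little, so again $\Omega$ contains a copy of $\Delta_w$. The same is true of the plane. Clusters are infinite, so we may choose the parameters, and then $K$, to obtain the following. With probability greater than $1-\varepsilon/4$, the root lies in a polygon satisfying (ii) and (iii). Discard the polygons that violate these conditions.

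It remains to return to $T_n$, by local approximation as in \cite{Sc}. Let $\Lambda(t)$ be the finite list of polygons whose interior meets $t$, viewed from $t$. It is a measurable function of the marked graph and the independent labels. With arbitrarily small error probability, it can therefore be predicted from a bounded neighbourhood of $t$, using finitely many marks and truncated shears. We may require each predicted list to consist of polygons with disjoint interiors.

Apply this prediction rule to $T_n$, with independent labels. Keep a polygon if it lies in $P_n$, satisfies (ii) and (iii), and is listed by every triangle that meets its interior. Two kept polygons cannot overlap, since a triangle meeting the overlap would list both. In the limit, the polygon containing the root is kept whenever the predictions within distance $K$ are correct. So for a sufficiently accurate rule and large $n$, the expected fraction of triangles of $T_n$ contained in kept polygons exceeds $1-\varepsilon/2$. This gives (i), and contradicts the choice of $T_n$ for $n\ge K$.
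\end{proof}

\section{Patterns}\label{sec:pattern}

We now turn Theorem \ref{thm:convex} into counting estimates.

\begin{lemma}\label{lem:code}
Let $\eta>0$, and let $\varepsilon$ be small enough in terms of $\eta$. For each triangulation $T$ of $P$, fix a family $\cQ(T)$ as in Theorem \ref{thm:convex}. Then every non-empty set $\cA$ of triangulations of $P$ satisfies
\[
\#\cA\le2^{\eta|P|}\max_{T\in\cA}\prod_{Q\in\cQ(T)}f(Q).
\]
\end{lemma}

\begin{proof}
Let $X$ be the set of triangles contained in no member of $\cQ(T)$. It has at most $3\varepsilon|P|$ corners. The family $\cQ(T)$ has at most $\sum_QC|Q|^{1/3}\le C\varepsilon^{2/3}|P|$ corners. By Lemma \ref{lem:families}, there are at most $2^{\eta|P|}$ pairs $(X,\cQ(T))$.

For each $Q$, extend the triangles of $T$ contained in $Q$ to a triangulation of $Q$. We recover $T$ by taking $X$ together with those triangles of the extensions that do not overlap $X$.
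\end{proof}

\subsection{Switching}

\begin{lemma}\label{lem:switch}
For all $w$ and $\eta>0$ there is $\delta>0$ such that the following holds whenever $|P|$ is large enough. Let $\cF$ be a family of non-empty connected sets of at most $w^2$ triangles. Suppose that every copy of $\Delta_w$ in $P$ has a triangulation containing a member of $\cF$. Then at most
\[
2^{(\gamma_w+\eta)|P|}+2^{-\delta|P|}f(P)
\]
triangulations of $P$ contain fewer than $\delta|P|$ members of $\cF$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:code} with $\eta/2$. We may assume that the constant $K$ of Theorem \ref{thm:convex} is at least $w^2$. Put $\alpha:=\eta/(2C_0)$. Consider the triangulations for which the $w$-wide members of $\cQ(T)$ have total area at most $\alpha|P|$. By Lemma \ref{lem:trap} and \eqref{eq:crude}, there are at most $2^{(\gamma_w+\eta)|P|}$ of them.

Call a set of at most $K$ triangles a \emph{site} if it is connected and its union contains a copy of $\Delta_w$. The triangles meeting the interior of a $w$-wide member of $\cQ(T)$ form a site. Every remaining $T$ has at least $\alpha|P|/K$ such members, and at most $K$ of them give the same site. A triangle lies in $O_K(1)$ connected sets of size at most $K$. So $T$ has at least $\beta|P|$ disjoint sites, where $\beta=\beta(\alpha,K)>0$.

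Let $\cA$ be the set of these $T$ that contain fewer than $\delta|P|$ members of $\cF$, and put $k:=\lceil\delta|P|\rceil$. Given $T\in\cA$, choose $k$ of its disjoint sites. Retriangulate the union of each chosen site so that it contains a member of $\cF$. The new triangles of each site again form a connected set. The resulting triangulation $T'$ contains $O_K(k)$ members of $\cF$, since each new member uses a new triangle.

To recover $T$ and the chosen sites from $T'$, it suffices to specify $k$ members of $\cF$ in $T'$, a connected set of at most $K$ triangles around each, and the former triangulation of each such set. This leaves at most $D^k$ possibilities, where $D=D(K)$. Hence
\[
\#\cA\cdot(\beta|P|/k)^k\le D^kf(P).
\]
For $\delta=\beta/(4D)$ and large $|P|$, this gives $\#\cA\le2^{-k}f(P)$.
\end{proof}

\subsection{Strips}

Lemma \ref{lem:switch} is useful for wide polygons only if $\gamma_w<c$. We prove this by applying the same lemma inside a strip.

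\begin{proof}[Proof of Theorem \ref{thm:strip}]
Suppose not, and let $j$ be least with $c_j=c$. Then $\gamma_j<c$.

A \emph{rung} is a lattice segment from $(x,0)$ to $(x',j)$ with $x'-x\equiv1\pmod j$. Rungs are primitive. A \emph{block} is a triangulation of the trapezoid between two distinct non-crossing rungs, taken up to the maps $(x,y)\mapsto(x+ky+l,y)$ with $k,l\in\Z$. These maps act simply transitively on rungs, so blocks can be concatenated. A block is \emph{prime} if none of its interior edges is a rung. Every block factors uniquely into primes. The \emph{size} $(a,b)$ of a block records the lengths of its lower and upper bases. The \emph{weight} of a triangulation of area $A$ is $2^{-cA}$.

A copy of $\Delta_j$ in the strip has one side on a boundary line and the opposite corner on the other boundary line. One of the segments from this corner to the $j+1$ lattice points of that side is a rung. So Lemma \ref{lem:switch} applies with $w=j$, taking for $\cF$ the single triangles that have a rung as a side. A prime contains at most two of them. By Lemma \ref{lem:trap}, there is $\tau>0$ such that the number of primes of a given size and area $A$ is $O(2^{(c-\tau)A})$. Thus
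\[
I(\theta):=\sum_{\text{primes}}2^{-\theta\cdot\text{area}}
\]
is finite and continuous for $\theta>c-\tau$.

We claim that $I(c)\ge1$. Otherwise $I(\theta)<1$ for some $\theta<c$, and the sum of $2^{-\theta\cdot\text{area}}$ over all blocks is finite. But the parallelogram of size $(n+1,n+1)$ contains an $n\times j$ rectangle, so it has $2^{(c-o(1))jn}$ triangulations. This proves the claim.

Choose primes independently, with probabilities equal to their weights divided by $I(c)$. Their sizes have finite variance. Rotation by $\pi$ shows that $(a,b)$ and $(b,a)$ have the same law. Let $(A_k,B_k)$ and $(A_k',B_k')$ be the total sizes of the first $k$ primes in two independent sequences. Then
\[
\bigl(B_k-A_k',\ (B_k-A_k)-(B_k'-A_k')\bigr)
\]
is a centred random walk in $\Z^2$ with finite variance. It is recurrent by the Chung--Fuchs theorem \cite{CF}.

When the walk is at the origin, the second block fits on top of the first, and the two form a trapezoid of height $2j$. Call such a triangulation a \emph{double block}. All unit lattice segments on its middle line are edges. By unique factorization and $I(c)\ge1$, the total weight of all double blocks is at least the expected number of returns. It is therefore infinite.

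Fix a triangulation of the parallelogram with corners $(0,0)$, $(1,0)$, $(3,2j)$, $(2,2j)$ that contains the edge from $(1,0)$ to $(2,2j)$. Call it the \emph{link}. It has weight $2^{-2jc}$, and its middle unit segment is not an edge. Choose a finite set of double blocks of total weight at least $2^{2jc+1}$. Concatenate $r$ double blocks from this set, each followed by a link.

The edges that cross the middle line locate the links, so different choices give different triangulations. Their total weight is at least $2^r$. They triangulate only $O(r^2)$ different trapezoids of height $2j$. By Lemma \ref{lem:trap} and $c_{2j}\le c$, each trapezoid carries total weight at most $1$. This is a contradiction for large $r$.
\end{proof}

\subsection{All patterns}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Choose $w_0$ so that a copy of $\pi$ fits in $\Delta_{w_0}$. By Theorem \ref{thm:strip}, $\eta:=(c-\gamma_{w_0})/3$ is positive. Apply Lemma \ref{lem:switch} with $w_0$ and $\eta$ to the family of copies of $\pi$. If $P$ is wide enough, then $f(P)\ge2^{(c-\eta)|P|}$ by Lemma \ref{lem:wide}. The probability in question is then at most $2^{-\eta|P|}+2^{-\delta|P|}$. It remains to decrease $\delta$.
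\end{proof}

\begin{example}
Consider a class of triangulations that is closed under unimodular maps and under restriction to sub-polygons. If it omits even one triangulation, then it contains an exponentially small fraction of the triangulations of any sufficiently wide polygon. Moreover, with probability exponentially close to $1$, a positive proportion of the triangles of $T_P$ must be changed to reach the class. The regular triangulations studied in \cite{KZ,O3} form such a class, since they omit the whirlpool triangulation of $[0,3]^2$.
\end{example}

\section{Tightness}\label{sec:tight}

Theorem \ref{thm:pattern} needs wide pieces to cover only a positive fraction of $P$. For Theorem \ref{thm:tight} we show that they cover almost all of it. Here the upper bound of Lemma \ref{lem:wide} is essential.

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Choose an integer $W\ge24/\varepsilon$, and put
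\[
\alpha:=\varepsilon/18,\qquad\eta:=\alpha(c-\gamma_W)/4.
\]
Then $\eta>0$ by Theorem \ref{thm:strip}. Choose $w_0\ge W$ so that Lemma \ref{lem:wide} holds with this $\eta$. Apply Theorem \ref{thm:convex} with $w_0$ and with a parameter $\varepsilon'\le\min(\varepsilon/9,1/(2w_0^2))$ that is small enough for Lemma \ref{lem:code}. Let $K$ be the resulting constant, and let $P$ be $w_0$-wide with $|P|\ge K$.

Call a member of $\cQ(T)$ \emph{thin} if it is a trapezoid of height less than $W$. By Lemma \ref{lem:trap}, all other members are $W$-wide. Thin members satisfy $f(Q)\le2^{\gamma_W|Q|}$, and all members satisfy $f(Q)\le2^{(c+\eta)|Q|}$. By Lemma \ref{lem:code}, the number of triangulations whose thin members have total area at least $\alpha|P|$ is at most
\[
2^{(c+2\eta-\alpha(c-\gamma_W))|P|}=2^{(c-2\eta)|P|}\le2^{-\eta|P|}f(P).
\]

Let $T$ be any other triangulation. The two triangles on an edge of shear $s\ge1$ have a convex hull of area $(s+1)/2$. Each member of $\cQ(T)$ has area at most $K/2$. So an edge of shear greater than $K$ lies on the boundary of a member, or is a side of a triangle contained in no member. By Lemma \ref{lem:wide}, the number of such edges is at most
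\[
8|P|/W+6\alpha|P|+3\varepsilon'|P|\le\varepsilon|P|.
\]
This proves \eqref{eq:tight}.

Now let $P_n$ be as in the theorem. It has $o(|P_n|)$ boundary edges, by Lemma \ref{lem:wide}. By \eqref{eq:tight}, the probability that a triangle within distance $r$ of the root has a boundary edge or an edge of shear greater than $K$ is $O(3^r\varepsilon)+o(1)$. Only finitely many configurations of radius $r$ have all shears at most $K$. This proves (i), and (ii) follows by a diagonal argument.

A limit has no infinite edges, so it consists of one cluster without walls. Lemma \ref{lem:shape} then gives (iii).
\end{proof}

\section{Open questions}\label{sec:open}

We expect the limit in Theorem \ref{thm:tight} to be unique and to fill the plane. Excluding strips of irrational slope seems to require an analogue of Theorem \ref{thm:strip} in which rungs are not available.

Our results are invariant under unimodular maps. They do not decide whether the length of a typical edge of $T_{[0,n]^2}$, measured in the original coordinates, stays bounded in probability.

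Let $K_n$ be the largest $k$ such that $T_{[0,n]^2}$ contains a copy of every pattern with at most $k$ triangles. Theorem \ref{thm:pattern} shows that $K_n\to\infty$ in probability. Is $K_n$ of order $\log n$? An effective version of Theorem \ref{thm:convex} would be a first step.

\begin{thebibliography}{99}
\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. M. Newborn and E. Szemer\'edi. Crossing-free subgraphs. \emph{Ann. Discrete Math.} 12 (1982), 9--12.
\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.
\bibitem{An} E. E. Anclin. An upper bound for the number of planar lattice triangulations. \emph{J. Combin. Theory Ser. A} 103 (2003), 383--386.
\bibitem{And} G. E. Andrews. A lower bound for the volume of strictly convex bodies with many boundary lattice points. \emph{Trans. Amer. Math. Soc.} 106 (1963), 270--279.
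\bibitem{BS} I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6 (2001), no.~23.
\bibitem{CMSS} P. Caputo, F. Martinelli, A. Sinclair and A. Stauffer. Random lattice triangulations: structure and algorithms. \emph{Ann. Appl. Probab.} 25 (2015), 1650--1685.
\bibitem{CF} K. L. Chung and W. H. J. Fuchs. On the distribution of values of sums of random variables. \emph{Mem. Amer. Math. Soc.} 6 (1951).
\bibitem{Gi} G. Giacomin. \emph{Random Polymer Models}. Imperial College Press, 2007.
\bibitem{KZ} V. Kaibel and G. M. Ziegler. Counting lattice triangulations. In \emph{Surveys in Combinatorics 2003}, Cambridge University Press, 277--307.
\bibitem{Ke} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963), 960--969.
\bibitem{LT} R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9 (1980), 615--627.
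\bibitem{Ma} N. Madras. A pattern theorem for lattice clusters. \emph{Ann. Comb.} 3 (1999), 357--384.
\bibitem{O1} S. Yu. Orevkov. Counting lattice triangulations: Fredholm equations in combinatorics. \emph{Sb. Math.} 213 (2022), no.~11.
\bibitem{O2} S. Yu. Orevkov. Asymptotics of the number of primitive lattice triangulations of rectangles of width 4 and 5. arXiv:2412.17065.
\bibitem{O3} S. Yu. Orevkov. Counting regular lattice triangulations. arXiv:2612.17782.
\bibitem{Sc} O. Schramm. Hyperfinite graph limits. \emph{Electron. Res. Announc. Math. Sci.} 15 (2008), 17--23.
\bibitem{St} A. Stauffer. A Lyapunov function for Glauber dynamics on lattice triangulations. \emph{Probab. Theory Related Fields} 169 (2017), 469--521.
\end{thebibliography}

\end{document}
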